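\documentclass[english]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{por}[thm]{Porism}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sd}{\mathbin{\triangle}}

\title{On definable sets in divisible dp-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Simon's theorem that infinite definable subsets of a divisible ordered dp-minimal group have non-empty interior. The proof builds a single inp-pattern, with the help of Neumann's lemma on coset coverings. It uses neither germs, nor forking, nor commutativity.
\end{abstract}

\section*{Introduction}

Dp-minimality, isolated by Onshuus and Usvyatsov \cite{OU} from work of Shelah, is a combinatorial way of saying that an $NIP$ structure is one-dimensional. For ordered groups it is weaker than weak o-minimality, and one would like to know how much topological tameness survives. After Goodrick's work on definable functions \cite{Good}, Simon settled a conjecture of Dolich by proving the following \cite[Theorem 3.6]{Sim}.

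\begin{thm*}
Every infinite definable subset of a divisible ordered dp-minimal group has non-empty interior.
\end{thm*}

The proof in \cite{Sim} rests on four earlier results. The group is abelian. A definable family has finitely many germs at a point, which is shown using forking. An infinite definable set is somewhere dense. A positive definable function into the Dedekind completion is bounded away from zero on some interval. The last two come from \cite{Good}. With these in hand, one cuts the given set down to a local subgroup, shows that it has finitely many cosets, and concludes by divisibility. Jahnke, Simon and Walsberg follow this plan for definable uniform structures \cite[Section 3]{JSW}. It is extended to non-divisible groups in \cite{SW} and adapted to burden 2 in \cite{DG2}. Johnson's proof that definable subsets of a dp-minimal field that is not strongly minimal have finite boundary \cite{John} is organized differently, but it also goes through a bound on the number of germs.

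The proof given here needs none of the four results. Suppose that $X$ has infinitely many boundary points $a_i$, and let $\mu$ be a sufficiently small non-trivial convex subgroup. Instead of the germ of $X$ at $a_i$, we consider its whole trace on the coset $a_i\mu$. The group $\mu$ acts on the subsets of this coset, so there is no radius of agreement to control. Each trace has a proper stabilizer, and since $\mu$ is divisible, Neumann's lemma yields translations that separate all the traces simultaneously. This gives an inp-pattern.

Several ingredients are borrowed. Using disjoint intervals as one row of a pattern goes back to \cite{Good}. Obtaining an inconsistent row from alternations along an indiscernible sequence is standard, see \cite[Lemma 1.4]{Sim} and \cite{John}. Groups of periods of a definable set, and the opposition between finite index and divisibility, are in \cite{Sim}, and infinitesimal subgroups are used in \cite{John} and \cite{DG2}. What we have not seen elsewhere is the application of Neumann's lemma to the stabilizers of the traces, which is what replaces the preparatory results.

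Section 1 fixes the definitions and states the two textbook facts that we use. Section 2 contains the proof, followed by the corollary on o-minimality and a variant for topological groups. Section 3 recalls two examples showing that divisibility and $NIP$ are both needed.

\section{Preliminaries on dp-minimality}

Definable means definable with parameters, and groups may carry additional structure. We use the same definition of dp-minimality as \cite{Sim}.

\begin{defi}
An \emph{inp-pattern of length two} consists of two uniformly definable sequences $(C_i)_{i<\omega}$ and $(D_j)_{j<\omega}$ of subsets of the monster model, in one variable, such that:
\begin{itemize}
\item each of the two sequences is $k$-inconsistent for some $k$,
\item $C_i\cap D_j\neq\emptyset$ for all $i,j<\omega$.
\end{itemize}
A theory is \emph{inp-minimal} if it has no such pattern, and \emph{dp-minimal} if it is moreover $NIP$. A structure is dp-minimal if its theory is.
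\end{defi}

The first fact below is the usual consequence of Ramsey's theorem and compactness. The second is the characterization of $NIP$ by alternation, see \cite[Section 2.1]{Guide}. In both, $A$ is a small set of parameters.

\begin{fact}\label{ramsey}
For every sequence $(t_j)_{j<\omega}$ there is an $A$-indiscernible sequence $(s_j)_{j<\omega}$ with the following property: any formula over $A$ that holds of $(t_k,t_j)$ for all sufficiently large $k<j$ holds of $(s_k,s_j)$ for all $k<j$.
\end{fact}

\begin{fact}\label{alt}
($NIP$). Let $\theta(x,y)$ be a formula over $A$ and let $(s_j)_{j<\omega}$ be $A$-indiscernible. There is $N$ such that, for every $c$, the truth value of $\theta(c,s_j)$ changes at most $N$ times as $j$ increases.
\end{fact}

\section{Divisible dp-minimal groups}

Groups are written multiplicatively and are not assumed to be abelian. A group is \emph{divisible} if every element has an $n$th root for every $n\geq 1$.

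We begin with a special case of B.~H.~Neumann's lemma \cite{Neu}, and include its classical proof.

\begin{lemme}\label{neumann}
A divisible group $K$ is not a finite union of right cosets of proper subgroups.
\end{lemme}
\begin{proof}
A subgroup of finite index contains a normal subgroup of some finite index $m$, hence all $m$th powers, hence all of $K$. So proper subgroups have infinite index.

Suppose that finitely many cosets of proper subgroups $H_1,\dots,H_n$ cover $K$, with $n$ minimal. Some coset of $H_n$ does not occur in the cover, so it is covered by finitely many cosets of $H_1,\dots,H_{n-1}$. By translation, the same is true of every coset of $H_n$. We can thus eliminate $H_n$, contradicting minimality.
\end{proof}

The next statement is the only place where dp-minimality is used. It does not involve an order.

\begin{prop}\label{main}
Let $G$ be a dp-minimal group, taken to be a monster model. Let $X,U\subseteq G$ be definable, and let $\mu\subseteq U$ be a divisible subgroup, not necessarily definable. If the sets $a_iU$, $i<\omega$, are pairwise disjoint, then some coset $a_i\mu$ is contained in $X$ or disjoint from $X$.
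\end{prop}
\begin{proof}
Suppose not. Then each trace $X_i=X\cap a_i\mu$ is a non-empty proper subset of $a_i\mu$. As $\mu$ acts transitively on $a_i\mu$ by right translation, the stabilizer
\[ H_i=\{t\in\mu : X_it=X_i\} \]
is a proper subgroup of $\mu$. By Lemma \ref{neumann}, we can choose inductively
\[ t_j\in\mu\setminus\bigcup_{i,k<j}H_it_k \qquad (j<\omega). \]
For $i,k<j$ we then have $X_it_k\neq X_it_j$. Since $Xt\cap a_i\mu=X_it$ for all $t\in\mu$, and $a_i\mu\subseteq a_iU$, it follows that
\[ (Xt_k\sd Xt_j)\cap a_iU\neq\emptyset. \]
For each fixed $i$, this is a first-order condition on $(t_k,t_j)$ which holds whenever $i<k<j$. So Fact \ref{ramsey} gives a sequence $(s_j)_{j<\omega}$, indiscernible over the $a_i$ and the parameters of $X$ and $U$, such that every set
\[ D_j=Xs_{2j}\sd Xs_{2j+1} \]
meets every set $a_iU$.

The $a_iU$ are 2-inconsistent by hypothesis. By Fact \ref{alt} applied to the formula $x\in Xy$, there is $N$ such that no point lies in more than $N$ of the $D_j$. Hence $(a_iU)_{i<\omega}$ and $(D_j)_{j<\omega}$ form an inp-pattern of length two, a contradiction.
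\end{proof}

We now turn to ordered groups, that is, groups with a linear order invariant under multiplication on both sides. The boundary of a set is its closure minus its interior, for the order topology.

\begin{thm}\label{interior}
In a divisible ordered dp-minimal group $G$, every definable set $X\subseteq G$ has finite boundary. In particular, if $X$ is infinite, its interior is non-empty.
\end{thm}
\begin{proof}
The boundary of $X$ is definable, so we may take $G$ to be a monster model. Suppose that $a_0,a_1,\dots$ are distinct boundary points. By saturation, there are $\epsilon,\delta>1$ such that
\[ \epsilon^2\leq a_i^{-1}a_j \text{ whenever } a_i<a_j, \qquad \delta^n<\epsilon \text{ for all } n<\omega. \]
Indeed, finitely many of these conditions can be met by taking roots. Set
\[ U=(\epsilon^{-1},\epsilon), \qquad \mu=\bigcup_{n<\omega}[\delta^{-n},\delta^n]. \]
The intervals $a_iU=(a_i\epsilon^{-1},a_i\epsilon)$ are pairwise disjoint, and $\mu$ is a convex subgroup contained in $U$. It is divisible, because a root of $g$ lies between $1$ and $g$. Each $a_i\mu$ is a neighborhood of the boundary point $a_i$, so it meets both $X$ and its complement. This contradicts Proposition \ref{main}.

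Finally, every point of $X$ outside the boundary is an interior point.
\end{proof}

This completes the proof of Simon's theorem. His Corollary 3.7 follows as usual.

\begin{cor}
A definably complete divisible ordered dp-minimal group is o-minimal.
\end{cor}
\begin{proof}
Let $X$ be definable. If $a<b$ and exactly one of $a,b$ lies in $X$, then $\sup\{x\in[a,b] : x\in X\leftrightarrow a\in X\}$ is a boundary point of $X$ in $[a,b]$. So the finitely many boundary points cut the group into intervals, each of which is contained in $X$ or disjoint from it.
\end{proof}

The order served only to produce $U$ and $\mu$, so the argument applies to other topologies. For abelian groups, the following is essentially \cite[Proposition 3.6]{JSW}.

\begin{por}
Let $G$ be a dp-minimal group with a Hausdorff group topology in which $1$ has a uniformly definable basis of neighborhoods. Assume that $\{v^n : v\in V\}$ is a neighborhood of $1$ for every neighborhood $V$ of $1$ and every $n\geq1$. Then every definable subset of $G$ has finite boundary.
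\end{por}
\begin{proof}
The hypotheses pass to a monster model. Given distinct boundary points $a_i$, $i<\omega$, of a definable set, saturation provides a basic neighborhood $U_0$ of $1$ with the $a_iU_0$ pairwise disjoint. Choose basic neighborhoods $U_{m+1}$ of $1$ such that $U_{m+1}U_{m+1}^{-1}\subseteq U_m$ and every element of $U_{m+1}$ has an $n$th root in $U_m$ for $1\leq n\leq m+1$. Then $\mu=\bigcap_m U_m$ is a subgroup. By saturation, it is divisible and is a neighborhood of $1$. This contradicts Proposition \ref{main} as before.
\end{proof}

\section{Examples}

Two known examples show where the hypotheses enter.

Let $\Gamma$ be the ordered additive group of rationals with odd denominator. Since $\Gamma/p\Gamma$ is finite for every prime $p$, this group is dp-minimal \cite[Proposition 5.1]{JSW}. The definable set $2\Gamma$ is dense and codense, so divisibility cannot be weakened to density of the order. Here it is Lemma \ref{neumann} that fails: the stabilizers of the traces have index two.

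The expansion of an o-minimal divisible ordered group by a generic predicate is inp-minimal \cite[Section 3.4]{DG1}, and the predicate is dense and codense. So $NIP$ cannot be dropped. Here the sets $D_j$ can still be constructed, but they are not $k$-inconsistent for any $k$.

\end{document}
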